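\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\title{\large\bf Covariance Estimation under Adversarial Contamination:\\
A Short Proof of a Sharp Oracle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
We study the double-penalized least-squares estimator that Minsker and Wang
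proposed for recovering an approximately low-rank covariance matrix from a
sample containing adversarial outliers. We give a short, self-contained proof
of their main theorem, an oracle inequality in the Frobenius norm. The proof
shows that the estimator never corrects a pair of clean observations, and that
each contaminated pair perturbs the optimality equation by a bounded matrix of
rank at most four. The resulting inequality is stronger than the original: its
leading constant is one, the rank of the oracle is unrestricted, and up to
$1/14$ of the sample may be corrupted.
\end{quotation}

\section{Introduction}

This paper concerns the estimation of the covariance matrix $\Sigma$ of a random
vector in $\R^d$ from $n$ independent copies, a small fraction of which have
been overwritten by an adversary. Neither the mean of the vector nor the number
of outliers is known, and the dimension $d$ may exceed $n$.

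The study of estimation from contaminated data goes back at least to
\citet{huber1964}. For covariance matrices in high dimensions,
\citet{lai2016} and \citet{diakonikolas2019} found polynomial-time methods, and
\citet{chen2018} obtained minimax rates in Huber's contamination model.
Dimension-free bounds in the operator norm are due to \citet{minasyan2025} and
\citet{abdalla2026}, while \citet{ozminkowski2026} treat the Frobenius norm
under star-shaped constraints.

\citet{minsker2024} proposed a convex program that adapts both to the rank of
$\Sigma$ and to the number of outliers. It fits a common matrix to the outer
products of all pairwise differences, allows a separate correction for each
pair, and penalizes all of these matrices by their nuclear norms. Their main
result (Theorem~1; we follow the numbering of the arXiv version) is an oracle
inequality for this estimator, and theirs is the only proof of it known to us.
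That proof first bounds the joint error of the estimator and the corrections.
It does so in two cases, using cone inequalities, a restricted lower bound for
the quadratic loss, and an auxiliary low-rank approximation of $\Sigma$. A
second pass through the optimality conditions then isolates the error of the
estimator.

We give a proof that needs no bound on the joint error, and hence none of these
devices. It has three steps.
\begin{enumerate}
\item The corrections of all clean pairs are exactly zero. To see this, we set
them to zero, solve the remaining problem, and check that its solution is
optimal for the full one.
\item At a contaminated pair, the residual differs from its uncontaminated
counterpart by a bounded matrix of rank at most four.
\item The estimator therefore solves the usual soft-thresholding equation for the
\emph{uncontaminated} sample covariance, up to a term that is small in the
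Frobenius norm. One application of the law of cosines finishes the proof.
\end{enumerate}
The method of the first step is the primal-dual witness construction of
\citet{wainwright2009}, which \citet{nguyen2013} used for the Lasso with gross
errors. The computation in the third step is that of
\citet[Theorem~1]{klt2011}, applied to covariance matrices by
\citet{lounici2014}, and it uses the matrix decomposition of
\citet{recht2010}. Our contribution is the reduction to that computation, in
Lemmas~\ref{lem:scale}--\ref{lem:rank} below.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} defines the
estimator, states the theorem and compares it with the original. The complete
proof is in the supplementary material that follows the references.

\section{Preliminaries}
\label{sec:prelim}

This section collects the notation and the standard facts about matrices that
will be needed.

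\subsection{Matrix algebra}

For $A\in\R^{d\times d}$, we write $\|A\|$, $\|A\|_\F$ and $\|A\|_1$ for the
operator, Frobenius and nuclear norms, and $\im(A)$ for the column space. The
Euclidean norm of a vector $v$ is $\|v\|_2$. With $\dotp{A}{B}=\tr(A^TB)$, one has
\[
|\dotp{A}{B}|\le\|A\|\,\|B\|_1,\qquad
\|A\|_1\le\sqrt{\rank(A)}\,\|A\|_\F,\qquad
\|A\|_\F\le\sqrt{\rank(A)}\,\|A\|.
\]
If the column spaces of $A$ and $B$ are orthogonal, and so are their row spaces,
then $\|A+B\|_1=\|A\|_1+\|B\|_1$, since the two singular value decompositions
combine into one. The space of symmetric $d\times d$ matrices is denoted by
$S^d(\R)$. The effective rank of a nonzero nonnegative definite matrix is
$\rk(A)=\tr(A)/\|A\|\ge1$.

\section{Problem formulation and main results}
\label{sec:main}

The model and the estimator are those of \citet{minsker2024}. The clean sample
$Z_1,\dots,Z_n\in\R^d$ is i.i.d.\ with covariance matrix $\Sigma\ne0$, and the
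data are
\[
Y_j=Z_j+V_j,\qquad j=1,\dots,n,
\]
where $V_j=0$ outside an unknown set $J\subseteq\{1,\dots,n\}$ and $V_j$ is
arbitrary for $j\in J$. Let $I_n^2$ be the set of the $N=n(n-1)$ ordered pairs
of distinct indices. For $k=(i,j)\in I_n^2$, put
\[
H_k=\frac{(Y_i-Y_j)(Y_i-Y_j)^T}{2},\qquad
X_k=\frac{(Z_i-Z_j)(Z_i-Z_j)^T}{2}.
\]
We call the pairs in $\wt J=\{(i,j)\in I_n^2:V_i\ne V_j\}$ \emph{contaminated}
and the others \emph{clean}. Directly from the definitions,
\begin{equation}\label{eq:facts}
H_k=X_k\ \text{ for }k\notin\wt J,\qquad
\rank(H_k-X_k)\le2,\qquad
|\wt J|\le2|J|(n-1).
\end{equation}
For $\lambda_1,\lambda_2>0$, the estimator $\wh S_\lambda$ is the first
component of a minimizer $(\wh S_\lambda,(\wh U_k)_{k\in I_n^2})$ of
\begin{equation}\label{eq:estimator}
\frac1N\sum_{k\in I_n^2}\big\|H_k-S-\sqrt N\,U_k\big\|_\F^2
+\lambda_1\|S\|_1+\lambda_2\sum_{k\in I_n^2}\|U_k\|_1
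\end{equation}
over $S\in S^d(\R)$ and $U_k\in S^d(\R)$, $k\in I_n^2$.

\subsection{Main results}

The clean sample enters the result through the two quantities
\[
\Delta=\frac1N\sum_{k\in I_n^2}X_k-\Sigma,\qquad
M=\max_{k\in I_n^2}\|X_k-\Sigma\|.
\]

\begin{theorem}\label{thm:main}
Suppose that $n\ge2$ and $|J|\le n/14$. On the event
\[
\mathcal E=\bigg\{
\lambda_1\ge\frac{140\|\Sigma\|\sqrt{\rk(\Sigma)}}{\sqrt N}+4\|\Delta\|,\quad
\lambda_2\ge\frac{140\|\Sigma\|\sqrt{\rk(\Sigma)}}{N}+\frac{4M}{\sqrt N}
\bigg\},
\]
the minimizer of \eqref{eq:estimator} is unique, $\wh U_k=0$ for every
$k\notin\wt J$, and
\begin{equation}\label{eq:oracle}
\|\wh S_\lambda-\Sigma\|_\F^2\le
\inf_{S\in\R^{d\times d}}\Big\{\|S-\Sigma\|_\F^2
+\frac94\,\lambda_1^2\rank(S)+32\,\lambda_2^2|J|^2\Big\}.
\end{equation}
On the same event,
$\|\wh S_\lambda-\Sigma\|\le\frac34\lambda_1+2\lambda_2|J|$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} of the
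supplementary material. The proof is deterministic and uses no property of the
distribution of the $Z_j$.

\begin{remark}
Theorem~1 of \citet{minsker2024} states that, for $\delta>0$, $n\ge2$ and
$|J|\le c_1(\delta)n$, the inequality
\[
\|\wh S_\lambda-\Sigma\|_\F^2\le
\inf_{S:\ \rank(S)\le c_2n^2\lambda_2^2/\lambda_1^2}
\Big\{(1+\delta)\|S-\Sigma\|_\F^2
+c(\delta)\big(\lambda_1^2\rank(S)+\lambda_2^2|J|^2\big)\Big\}
\]
holds on the same event $\mathcal E$. This follows from \eqref{eq:oracle} for
every $\delta>0$, with $c_1(\delta)=1/14$, $c(\delta)=32$ and any $c_2>0$.
\end{remark}

\begin{remark}
No relation between $\lambda_1$ and $\lambda_2$ is needed. By contrast, the
proof in Section~B.2 of the arXiv version of \citet{minsker2024} approximates
$\Sigma$ at rank $m=\lfloor N\lambda_2^2/(1200\lambda_1^2)\rfloor$ and uses the
inequality $4/\sqrt m\le140/\sqrt N$. As written, that step requires
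$\lambda_2>0.98\lambda_1$, which is not among the hypotheses.
Theorem~\ref{thm:main} confirms their statement for all $\lambda_1,\lambda_2$
allowed by $\mathcal E$.
\end{remark}

\begin{remark}
Because the event is unchanged, so is the choice of tuning parameters. Let the
$Z_j$ be $L$-sub-Gaussian, and suppose that $q:=\rk(\Sigma)+\log n\le n$. By
Theorems~2 and~3 of \citet{minsker2024}, $\mathcal E$ has probability at least
$1-3/n$ when $\lambda_1=c(L)\|\Sigma\|\sqrt{q/n}$ and
$\lambda_2=c(L)\|\Sigma\|q/n$ with a large enough constant $c(L)$. With that
probability, \eqref{eq:oracle} gives
\[
\|\wh S_\lambda-\Sigma\|_\F^2\le\inf_S\Big\{\|S-\Sigma\|_\F^2
+32\,c(L)^2\|\Sigma\|^2\Big(\frac{q\rank(S)}{n}+\frac{q^2|J|^2}{n^2}\Big)\Big\}.
\]
These probabilistic estimates play no part in the proof of
Theorem~\ref{thm:main}.
\end{remark}

\appendix
\begin{center}
\large\textbf{Supplementary material}
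\end{center}

\section{Proofs omitted from the main exposition}

\subsection{Technical tools}

Besides the facts in Section~\ref{sec:prelim}, we need only the standard
description of the subgradients of the nuclear norm. For $t>0$, let
$\partial_t(A)$ be the subdifferential at $A$ of the function $t\|\cdot\|_1$ on
$S^d(\R)$.

\begin{proposition}[\citealp{watson1992}]\label{prop:sub}
Let $A,W\in S^d(\R)$. Then $W\in\partial_t(A)$ if and only if $\|W\|\le t$ and
$Wv=t\sign(s)v$ whenever $Av=sv$ with $s\ne0$.
\end{proposition}

Diagonalizing $A$, we see that every $W\in\partial_t(A)$ has the following
properties:
\begin{enumerate}
\item[(a)] $\dotp{W}{A}=t\|A\|_1$;
\item[(b)] if $\|W\|<t$, then $A=0$;
\item[(c)] $\|(A+W)v\|_2>t\|v\|_2$ for every nonzero $v\in\im(A)$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We work on the event $\mathcal E$ throughout. Set
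\[
a=\frac{\lambda_1}{2},\qquad
\tau=\frac{\sqrt N\lambda_2}{2},\qquad
\eta=\frac{|\wt J|}{N}.
\]
By \eqref{eq:facts}, $\eta\le2|J|/n\le1/7$ and $\eta\tau\le\lambda_2|J|$.
Halving \eqref{eq:estimator} and renaming $\sqrt N\,U_k$ as $U_k$ gives the
equivalent convex objective
\[
F(S,U)=\frac1N\sum_{k\in I_n^2}\Big(\frac12\|R_k\|_\F^2+\tau\|U_k\|_1\Big)
+a\|S\|_1,\qquad R_k:=H_k-S-U_k.
\]
A point $(S,U)$ minimizes $F$ if and only if
\begin{equation}\label{eq:kkt}
W:=\frac1N\sum_{k\in I_n^2}R_k\in\partial_a(S)
\qquad\text{and}\qquad
R_k\in\partial_\tau(U_k)\quad\text{for all }k\in I_n^2.
\end{equation}
The first lemma extracts all that we need from the event $\mathcal E$.

\begin{lemma}\label{lem:scale}
We have $\|\Delta\|\le a/2$, $M<\tau/2$ and $\|\Sigma\|<\tau/2$.
\end{lemma}

\begin{proof}
Write $\sigma=\|\Sigma\|>0$. The definition of $\mathcal E$ gives
$\|\Delta\|\le a/2$ and $\tau/2\ge M+35\sigma/n$. So only the last claim needs
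proof, and only when $M<\sigma$. Let $u$ be a unit eigenvector of $\Sigma$ with
eigenvalue $\sigma$, and put $z_j=u^TZ_j$. Then
\[
\sigma-M\le\tfrac12(z_i-z_j)^2\le\sigma+M<2\sigma\qquad\text{for all }i\ne j.
\]
The $n$ numbers $z_j$ thus lie in an interval of length $2\sqrt\sigma$, and two
of them are at most $2\sqrt\sigma/(n-1)$ apart. For that pair, the lower bound
gives $\sigma-M\le2\sigma/(n-1)^2\le4\sigma/n$. Hence $\sigma<\tau/2$.
\end{proof}

Next we show that the clean pairs receive no correction.

\begin{lemma}\label{lem:witness}
The function $F$ has a unique minimizer $(S,U)$. It satisfies $U_k=0$ for
$k\notin\wt J$, and
\begin{equation}\label{eq:zone}
\|X_k-S\|<\tau\qquad\text{for all }k\in I_n^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $(S,U)$ minimize $F$ subject to $U_k=0$ for all $k\notin\wt J$. Such a point
exists because $F$ is continuous and coercive. It satisfies the conditions in
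\eqref{eq:kkt} on $W$ and on $R_k$ for $k\in\wt J$, while $R_k=X_k-S$ for
$k\notin\wt J$. Therefore
\begin{equation}\label{eq:restricted}
(1-\eta)S+W=\frac1N\sum_{k\notin\wt J}X_k+G,
\qquad\text{where }G:=\frac1N\sum_{k\in\wt J}R_k,\quad\|G\|\le\eta\tau.
\end{equation}
We deduce \eqref{eq:zone} from this equation and Lemma~\ref{lem:scale}.

\smallskip\noindent
\textbf{Case 1:} $a<\eta\tau$. Subtracting $(1-\eta)\Sigma$ from both sides of
\eqref{eq:restricted}, we get
\[
(1-\eta)\|S-\Sigma\|
=\Big\|\Delta-\frac1N\sum_{k\in\wt J}(X_k-\Sigma)+G-W\Big\|
\le\frac a2+\frac{\eta\tau}{2}+\eta\tau+a<3\eta\tau.
\]
As $\eta\le1/7$, this gives $\|S-\Sigma\|<\tau/2$. Hence
$\|X_k-S\|\le M+\|S-\Sigma\|<\tau$.

\smallskip\noindent
\textbf{Case 2:} $a\ge\eta\tau$. Each $X_k$ is nonnegative definite and has norm
at most $M+\|\Sigma\|<\tau$. Let $v$ be a unit eigenvector of $S$ with
eigenvalue $s\ne0$. Evaluating the quadratic forms in \eqref{eq:restricted} at
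$v$, and using Proposition~\ref{prop:sub} and $\|G\|\le a$, we obtain
\[
-a\le(1-\eta)s+a\sign(s)<(1-\eta)\tau+a.
\]
Hence $0<s<\tau$. Both $S$ and $X_k$ thus have all their eigenvalues in
$[0,\tau)$, so $\|X_k-S\|<\tau$.

\smallskip
For $k\notin\wt J$, inequality \eqref{eq:zone} says that $\|R_k\|<\tau$, so
$R_k\in\partial_\tau(0)$. All the conditions in \eqref{eq:kkt} now hold, and
$(S,U)$ minimizes $F$ without constraints. Any other minimizer $(S',U')$ has the
same residuals $R_k$, because $\sum_k\|R_k\|_\F^2$ is strictly convex in them.
For a clean pair $k$, property (b) then forces $U_k'=0$, so that
$S'=H_k-R_k=S$. It follows that $U'=U$ as well.
\end{proof}

From now on, $U_k$, $R_k$ and $W$ refer to this minimizer, whose first component
is $\wh S_\lambda$. Define
\[
E_k=R_k-(X_k-\wh S_\lambda)=(H_k-X_k)-U_k,\qquad
E=\frac1N\sum_{k\in I_n^2}E_k.
\]
Averaging the first expression for $E_k$ over $k$ gives the basic identity
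\begin{equation}\label{eq:identity}
\wh S_\lambda-\Sigma=\Delta-W+E,\qquad W\in\partial_a(\wh S_\lambda).
\end{equation}
The matrix $E$ carries the effect of the outliers, and it is small however large
they are.

\begin{lemma}\label{lem:rank}
We have $\|E\|\le2\eta\tau$ and $\|E\|_\F\le4\eta\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:witness}, $E_k=0$ for $k\notin\wt J$. Let $k\in\wt J$. From
\eqref{eq:kkt} and \eqref{eq:zone}, $\|E_k\|\le2\tau$. If
$v\in\ker(H_k-X_k)$, then
\[
\|(U_k+R_k)v\|_2=\|(H_k-\wh S_\lambda)v\|_2
=\|(X_k-\wh S_\lambda)v\|_2\le\tau\|v\|_2.
\]
By property (c), $\im(U_k)$ therefore meets $\ker(H_k-X_k)$ only at $0$, and so
$\rank(U_k)\le\rank(H_k-X_k)\le2$. Hence $\rank(E_k)\le4$ and
$\|E_k\|_\F\le2\|E_k\|\le4\tau$. Summing over the $\eta N$ contaminated pairs
proves both bounds.
\end{proof}

The bound in the operator norm is now immediate from \eqref{eq:identity}:
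\[
\|\wh S_\lambda-\Sigma\|\le\frac a2+a+2\eta\tau
\le\frac34\lambda_1+2\lambda_2|J|.
\]
To prove \eqref{eq:oracle}, fix $S\in\R^{d\times d}$ of rank $r$ and put
$D=\wh S_\lambda-S$. Let $P$ and $Q$ be the orthogonal projections onto
$\ker(S^T)$ and $\ker(S)$. Split $D=D_1+D_2$, where
\[
D_1=(I-P)D+PD(I-Q),\qquad D_2=PDQ.
\]
Since $\rank(D_1)\le2r$ and $\dotp{D_1}{D_2}=0$, we have
$\|D_1\|_1\le\sqrt{2r}\,\|D\|_\F$. The matrices $S$ and $D_2$ have orthogonal
column spaces and orthogonal row spaces, so
\[
\|\wh S_\lambda\|_1\ge\|S+D_2\|_1-\|D_1\|_1=\|S\|_1+\|D_2\|_1-\|D_1\|_1.
\]
Property (a) and the bounds $\|W\|\le a$ and $\|\Delta\|\le a/2$ now give
\[
\dotp{W}{D}\ge a\big(\|\wh S_\lambda\|_1-\|S\|_1\big)
\ge a\big(\|D_2\|_1-\|D_1\|_1\big),
\qquad
\dotp{\Delta}{D}\le\frac a2\big(\|D_1\|_1+\|D_2\|_1\big).
\]
Combining these with \eqref{eq:identity} and Lemma~\ref{lem:rank}, we find
\[
\dotp{\wh S_\lambda-\Sigma}{D}\le\frac{3a}{2}\|D_1\|_1+\|E\|_\F\|D\|_\F
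\le b\,\|D\|_\F,
\qquad b:=\frac{3a}{2}\sqrt{2r}+4\eta\tau.
\]
By the law of cosines,
\[
\|\wh S_\lambda-\Sigma\|_\F^2-\|S-\Sigma\|_\F^2
=2\dotp{\wh S_\lambda-\Sigma}{D}-\|D\|_\F^2
\le2b\|D\|_\F-\|D\|_\F^2\le b^2.
\]
Finally, $b^2\le9a^2r+32\eta^2\tau^2\le\frac94\lambda_1^2r+32\lambda_2^2|J|^2$,
which proves \eqref{eq:oracle}. \qed

\end{document}
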